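\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\zb}{{\bar z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Davey--Stewartson stationary tori in the 3--sphere]{A short proof of
  Bohle's theorem on Davey--Stewartson stationary tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A theorem of Bohle identifies the tori in the conformal 3--sphere that are
  stationary under the Davey--Stewartson flow with the strongly isothermic
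  constrained Willmore tori, and hence with the tori of constant mean
  curvature in space forms. We give a short proof. It rests on the observation
  that a torus is stationary exactly when its conformal Hopf differential is a
  linear function of its normalized lightcone lift.
\end{abstract}

\maketitle

\section{Introduction}

The Davey--Stewartson equation \cite{DS} plays for surfaces in 4--space the
role that the non--linear Schr\"odinger equation plays for curves in 3--space.
Hasimoto \cite{Ha} showed that the Schr\"odinger equation governs the vortex
filament flow $\dot\gamma=\gamma'\times\gamma''$ of Da Rios \cite{DR}. The
corresponding deformations of surfaces are due to Konopelchenko \cite{Ko} and
were studied globally on tori by Taimanov \cite{Ta}. Burstall, Pedit, and
Pinkall \cite{BuPP} gave them a M\"obius invariant form: after choosing a
holomorphic vector field $X$, one moves a torus in $S^4$ with normal velocity
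$J\,\mathrm{I\!I}^\circ(X,X)$, the trace free second fundamental form turned
by a right angle in the normal plane. The torus is \emph{stationary} if, for
each $X$, this motion is composed of M\"obius transformations and
reparametrizations.

The plane curves which the filament flow moves rigidly are the elastica, as
was known to Da Rios and Levi--Civita. Bohle \cite{Bo} found the counterpart
for tori, and our purpose is to give a simpler proof of it.

\begin{The*}[Bohle]
  The Davey--Stewartson stationary tori in $S^3\subset S^4$ are precisely the
  strongly isothermic constrained Willmore tori.
\end{The*}

The proof in \cite{Bo}, the only one we know of, works with the evolution of
the differential invariants. From the variation formulas for the Hopf
differential, the Schwarzian derivative and the normal connection it derives
six equations for stationary tori in $S^4$, which are then specialized to
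$S^3$. Willmore tori form a separate case, settled by their real analyticity.
The link to constant mean curvature comes from a theorem of Richter
\cite{Ri,BuPP}.

We look instead at one component of the velocity of the surface itself. The
case of curves shows what to expect. A curve of curvature $k$ in a plane with
unit normal $n$ has velocity $kn$, and the $n$--component of a Killing field is
an affine function. So the curvature of a stationary curve is an affine
function of position, which is the classical equation of the elastica (see
\cite{Le} for its history, and \cite{LS} for the use of Killing fields along
elastica). For a torus in $S^3$ with conformal Hopf differential $\kappa$ and
normalized lift $\psi$, the same reasoning turns stationarity into the single
condition
\[
  \kappa=\ip{\psi}{v}\qquad\text{for a constant complex vector } v.
\]
The theorem follows by pairing two structure equations with $v$. We need no
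variation formulas for the invariants, no Gauss--Codazzi--Ricci equations, no
case distinction and no regularity theory. The only result on surfaces that we
quote is the Euler--Lagrange equation of constrained Willmore tori. Stationary
tori that do not lie in a 3--sphere are not considered.

The formalism is that of \cite{BuPP}. The constant vector attached to a
strongly isothermic constrained Willmore torus is also known: it defines the
space form in Richter's theorem, and Burstall and Santos \cite[Section~3]{BS}
write it down as the constant term of a linear conserved quantity. What we add
is that this vector can be read off from the M\"obius motion, and that it is
automatically real up to a phase. In the appendix we use it to obtain the
characterization by constant mean curvature without quoting Richter's theorem.

\section{Invariants of Tori in the Conformal 3--Sphere}

This section derives the two formulas from \cite[Section~3]{BuPP} that we
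use. We regard $S^3$ as the set of null lines in Minkowski space $\R^{4,1}$,
and extend the inner product complex bilinearly to
$\C^5=\R^{4,1}\otimes\C$. Expressions such as $\bar\kappa_z$ stand for
$\partial_z(\bar\kappa)$.

Let $f\colon T^2=\C/\Gamma\to S^3$ be a smooth conformal immersion and $z$ an
affine coordinate on $\C$. The \emph{normalized lift}
$\psi\colon T^2\to\R^{4,1}$ is the future pointing lift of $f$ with
$\ip{d\psi}{d\psi}=|dz|^2$. Thus $\ip\psi\psi=\ip{\psi_z}{\psi_z}=0$ and
$\ip{\psi_z}{\psi_\zb}=\frac12$, and differentiation gives
\[
  \ip{\psi}{\psi_z}=\ip{\psi_z}{\psi_{z\zb}}=0,\qquad
  \ip{\psi}{\psi_{z\zb}}=-\tfrac12,\qquad
  \psi_{zz}\perp\psi,\psi_z,\psi_\zb .
\]
Hence $\psi,\psi_z,\psi_\zb,\psi_{z\zb}$ span the complexification of a
subspace of signature $(3,1)$. Let $Y\colon T^2\to\R^{4,1}$ be the unit normal
of this subspace, with sign fixed by the orientation. At each point
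\begin{equation}\label{eq:basis}
  \psi,\quad\psi_z,\quad\psi_\zb,\quad\psi_{z\zb},\quad Y
\end{equation}
is a basis of $\C^5$, and
\begin{equation}\label{eq:perp}
  \{\psi,\psi_z,\psi_\zb\}^\perp=\Span\{\psi,Y\}.
\end{equation}
The two structure equations are
\begin{align}
  \psi_{zz}+\tfrac c2\psi&=\kappa Y,\label{eq:hill}\\
  Y_z&=2(\kappa_\zb\psi-\kappa\psi_\zb).\label{eq:Y}
\end{align}
The first follows from \eqref{eq:perp} and defines two complex functions on
$T^2$, the \emph{Schwarzian derivative} $c$ and the \emph{conformal Hopf
  differential} $\kappa$. The second holds because both sides have the inner
products $0,-\kappa,0,-\kappa_\zb,0$ with the basis \eqref{eq:basis}. For the
fourth of these, note that
\[
  \ip{Y_z}{\psi_{z\zb}}=-\ip{Y}{(\kappa Y-\tfrac c2\psi)_\zb}=-\kappa_\zb .
\]

The function $\kappa$ does not vanish identically. Otherwise $Y$ would be
constant by \eqref{eq:Y}, and $f$ would be an unbranched covering of a
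2--sphere by a torus.

In the coordinate $\tilde z=z/a$, where $a\in\C\setminus\{0\}$, the
definitions give
\begin{equation}\label{eq:change}
  \tilde\psi=\psi/|a|,\qquad \tilde\kappa=a^2\kappa/|a| .
\end{equation}
The immersion is \emph{strongly isothermic} if $\kappa$ is real in some affine
coordinate. It is \emph{constrained Willmore} if the first variation of
$\int|\kappa|^2$ vanishes for all infinitesimal conformal variations. By
\cite[(34) and (54)]{BuPP}, see also \cite{BoPP}, this is equivalent, in any
affine coordinate, to the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
  \kappa_{\zb\zb}+\tfrac{\bar c}2\kappa=\Re(\lambda\kappa)
  \qquad\text{for some constant }\lambda\in\C .
\end{equation}

\section{Davey--Stewartson Flow of Tori in the 3--Sphere}

The inclusion $S^3\subset S^4$ corresponds to an orthogonal splitting
$\R^{5,1}=\R^{4,1}\oplus\R n$ with a constant unit vector $n$. As a surface in
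$S^4$, the torus has normal bundle $\Span\{Y,n\}$ and vector valued Hopf
differential $\kappa Y$. We choose the sign of $n$ so that the rotation $J$ of
the normal bundle sends $Y$ to $n$.

The \emph{Davey--Stewartson flow} of \cite{BuPP,Bo} for the coordinate $z$ has
normal velocity $2\Re(J\kappa Y)=2\Re(\kappa)\,n$. Its full velocity is
\[
  \dot\psi=2\Re(\kappa)\,n+b\psi_z+\bar b\psi_\zb+r\psi ,
\]
where the complex function $b$ and the real function $r$ are chosen to
preserve $\ip{d\psi}{d\psi}$. This requirement reads $\bar b_z=0$ and
$r=-\Re b_z$. On a torus it says that $b$ is constant and $r=0$. By
\eqref{eq:change}, the flow for the coordinate $z/a$ therefore has velocity
\begin{equation}\label{eq:flow}
  \dot\psi=2\Re(a^2\kappa)\,n+b\psi_z+\bar b\psi_\zb ,
\end{equation}
with an arbitrary constant $b$ that accounts for translations of $T^2$.

Infinitesimal M\"obius transformations of $S^4$ are skew endomorphisms of
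$\R^{5,1}$. So $f$ is \emph{stationary} if for every $a\neq0$ there is a
constant $A\in\mathfrak{so}(5,1)$ such that the velocity \eqref{eq:flow}
satisfies
\begin{equation}\label{eq:stationary}
  \dot\psi-A\psi\in\Span\{\psi,\psi_z,\psi_\zb\}.
\end{equation}
The right hand side allows for reparametrizing $f$ and rescaling its lift. The
remark at the end of the next section shows that this agrees with the
formulations for finite times and in terms of invariants.

\section{Stationary Tori}

\begin{The}\label{thm:main}
  For a conformal immersion $f\colon T^2\to S^3\subset S^4$ the following are
  equivalent:
  \begin{enumerate}
  \item[(i)] $f$ is stationary under the Davey--Stewartson flow;
  \item[(ii)] $f$ is strongly isothermic and constrained Willmore.
  \end{enumerate}
\end{The}

The argument also gives the following, which is made precise and proved in the
appendix.

\begin{Cor}\label{cor:cmc}
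  Conditions \textup{(i)} and \textup{(ii)} hold exactly when $f$ has constant
  mean curvature in some space form subgeometry of $S^3$.
\end{Cor}

Both statements rest on a linear criterion for stationarity.

\begin{Lem}\label{lem:linear}
  The immersion $f$ is stationary if and only if
  \begin{equation}\label{eq:linear}
    \kappa=\ip\psi v\qquad\text{for some constant }v\in\C^5 .
  \end{equation}
\end{Lem}

\begin{proof}
  The inner product of \eqref{eq:stationary} with $n$ is
  \[
    2\Re(a^2\kappa)=\ip{A\psi}{n}=\ip{\psi}{-An},
  \]
  and $An$ is a constant vector in $n^\perp=\R^{4,1}$. The choices $2a^2=1$
  and $2a^2=-i$ show that $\Re\kappa$ and $\Im\kappa$ are linear functions of
  $\psi$, which is \eqref{eq:linear}.

  Conversely, given \eqref{eq:linear} and $a$, put $p=2\Re(a^2v)$ and
  \begin{equation}\label{eq:A}
    Aw=\ip wp\,n-\ip wn\,p .
  \end{equation}
  Then $A$ is skew and $A\psi=2\Re(a^2\kappa)\,n$, so \eqref{eq:stationary}
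  holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i)$\Rightarrow$(ii). Take $v$ as in \eqref{eq:linear} and set $h=\ip Yv$.
  By \eqref{eq:Y},
  \[
    h_z=2(\kappa_\zb\kappa-\kappa\kappa_\zb)=0 .
  \]
  So $h$ is anti--holomorphic on the torus and hence constant. The conjugate
  of \eqref{eq:Y} now gives
  \[
    0=h_\zb=2(\bar\kappa_z\kappa-\bar\kappa\kappa_z).
  \]
  Choose a disc $U$ on which $\kappa$ has no zeros. There $\bar\kappa/\kappa$
  is anti--holomorphic of modulus one, so $\kappa$ has constant argument on
  $U$. By \eqref{eq:change}, a rotation of $z$ multiplies $\kappa$, and with
  it $v$, by any phase we like. We may thus assume that $\kappa$ is real
  on~$U$.

  On $U$ the constant vector $\Im v$ is then orthogonal to $\psi$, hence to
  all derivatives of $\psi$, and hence by \eqref{eq:hill} to $Y$. Since
  \eqref{eq:basis} is a basis, $\Im v=0$. It follows that $h$ is real and that
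  $\kappa=\ip\psi v$ is real on all of $T^2$, so $f$ is strongly isothermic.
  Pairing the conjugate of \eqref{eq:hill} with $v$ gives
  \[
    \kappa_{\zb\zb}+\tfrac{\bar c}2\kappa=h\kappa ,
  \]
  which is \eqref{eq:EL} with $\lambda=h$.

  \smallskip
  (ii)$\Rightarrow$(i). Choose $z$ so that $\kappa$ is real. With the constant
  $h=\Re\lambda$, the conjugate of \eqref{eq:EL} reads
  $\kappa_{zz}+\frac c2\kappa=h\kappa$. Let $v\colon T^2\to\C^5$ be the map
  whose inner products with the basis \eqref{eq:basis} are
  \[
    \kappa,\quad\kappa_z,\quad\kappa_\zb,\quad\kappa_{z\zb},\quad h .
  \]
  It is real, because $\bar v$ has the same inner products. Differentiating
  and using \eqref{eq:hill} and \eqref{eq:Y}, we find
  \begin{align*}
    \ip{v_z}{\psi}&=\kappa_z-\ip v{\psi_z}=0,\\
    \ip{v_z}{\psi_z}&=\kappa_{zz}-\ip v{\psi_{zz}}
      =\kappa_{zz}+\tfrac c2\kappa-h\kappa=0,\\
    \ip{v_z}{\psi_\zb}&=\kappa_{z\zb}-\ip v{\psi_{z\zb}}=0,\\
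    \ip{v_z}{Y}&=-\ip v{Y_z}=-2(\kappa_\zb\kappa-\kappa\kappa_\zb)=0 .
  \end{align*}
  By \eqref{eq:perp}, $v_z=\mu\psi$ for some function $\mu$. The vector
  $v_{z\zb}=\mu_\zb\psi+\mu\psi_\zb$ is real and has no $\psi_z$--component,
  so its $\psi_\zb$--component $\mu$ vanishes too. Thus the real map $v$
  satisfies $v_z=0$ and is constant. By Lemma~\ref{lem:linear}, $f$ is
  stationary.
\end{proof}

\begin{Rem*}
  A motion by M\"obius transformations and reparametrizations satisfies
  \eqref{eq:stationary} at time zero. Conversely, if $f$ is stationary and $A$
  is given by \eqref{eq:A}, then
  \[
    \psi_t(z)=e^{tA}\psi(z+tb)
  \]
  has initial velocity \eqref{eq:flow}. It solves the flow for all $t$,
  because the flow commutes with $e^{tA}$ and with translations of $T^2$.

  In \cite{Bo} stationarity is tested on the invariants: they must vary as
  they do under a translation of $T^2$ and a rotation of the normal frame.
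  This is again the same condition. It clearly holds for $\psi_t$. Conversely,
  subtracting the translation and the rotation leaves a variation of an
  adapted Lorentz frame $F$ that fixes the invariants, and hence $F^{-1}dF$,
  to first order. Then $A=\dot FF^{-1}$ is constant and skew, which gives
  \eqref{eq:stationary}.
\end{Rem*}

\section*{Appendix}

We translate \eqref{eq:linear} into the language of space forms. A non--zero
vector $q\in\R^{4,1}$ defines the subgeometry
\[
  S_q=\{w\in\R^{4,1}\mid \ip ww=0,\ \ip wq=1\}
\]
of constant curvature $-\ip qq$, cf.\ \cite[Section~3.1]{BuPP}. It fills
$S^3$ except for the null lines orthogonal to $q$. These form its infinity,
which is empty, a point or a 2--sphere. Tori must be allowed to meet infinity,
as those of Babich and Bobenko \cite{BB} do; see also \cite{HHN}.

Put $\rho=\ip\psi q$ and $H=\ip Yq$. Where $\rho\neq0$, the immersion is
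represented in $S_q$ by $\phi=\psi/\rho$. It has unit normal $N=Y-H\phi$, and
\[
  \ip{\phi_{z\zb}}N=H\ip{\phi_z}{\phi_\zb},\qquad
  Q:=\ip{\phi_{zz}}N=\kappa/\rho .
\]
So $H$ is its mean curvature and $Q\,dz^2$ is its classical Hopf differential.
Pairing \eqref{eq:Y} with $q$ gives
\[
  H_z=2(\kappa_\zb\rho-\kappa\rho_\zb).\tag{$*$}
\]
Where $\rho\neq0$ the right hand side equals $2\rho^2Q_\zb$. This is Hopf's
observation that $Q$ is holomorphic when $H$ is constant.

We say that $f$ has \emph{constant mean curvature in the subgeometry $S_q$} if
$H$ is constant and $Q$ extends holomorphically to $T^2$. The second
requirement follows from the first if $f$ avoids infinity or crosses it
transversally. Indeed, near a zero of $\rho$ with $d\rho\neq0$, equation $(*)$
provides the smooth extension $Q=\kappa_\zb/\rho_\zb$, which is holomorphic by
continuity. At a point with $\rho=0$ and $d\rho=0$, equation \eqref{eq:perp}
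gives $\ip qq=H^2$. The requirement therefore concerns only the ends of
Euclidean minimal surfaces and of Bryant surfaces. A pole of $Q$ at such an
end has to be excluded, since it is incompatible with condition (ii): if
$\kappa$ is real, then $Q$ is real and holomorphic, hence locally constant.

\begin{proof}[Proof of Corollary~\ref{cor:cmc}]
  Let $f$ be stationary. The proof of (i)$\Rightarrow$(ii) gives, after a
  rotation of $z$, a real vector $v$ such that $\kappa=\ip\psi v$ and
  $h=\ip Yv$ is constant. Since $\kappa\not\equiv0$, we have $v\neq0$. For
  $q=v$ we obtain $H=h$ and $Q=1$.

  Conversely, let $f$ have constant mean curvature in $S_q$. The holomorphic
  function $Q$ on $T^2$ is constant, and $\kappa=Q\rho$ on the closure of
  $\{\rho\neq0\}$. On the open complement of this closure, if it is not empty,
  $q$ is orthogonal to $\psi$ and all its derivatives. There $q=HY$ with
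  $H\neq0$, and \eqref{eq:hill} gives $\kappa=0$. Hence
  $\kappa=\ip\psi{Qq}$ on all of $T^2$, and $f$ is stationary by
  Lemma~\ref{lem:linear}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Babich and A.~Bobenko, \emph{Willmore tori with umbilic lines
    and minimal surfaces in hyperbolic space}, Duke Math.\ J.\ \textbf{72}
  (1993), 151--185.

\bibitem{Bo} C.~Bohle, \emph{Constant mean curvature tori as stationary
    solutions to the Davey--Stewartson equation}, Math.\ Z.\ \textbf{271}
  (2012), 489--498; arXiv:0810.1238.

\bibitem{BoPP} C.~Bohle, G.~P.~Peters, and U.~Pinkall, \emph{Constrained
    Willmore surfaces}, Calc.\ Var.\ Partial Differential Equations
  \textbf{32} (2008), 263--277.

\bibitem{BuPP} F.~Burstall, F.~Pedit, and U.~Pinkall, \emph{Schwarzian
    derivatives and flows of surfaces}, Contemp.\ Math.\ \textbf{308} (2002),
  39--61; arXiv:math/0111169.

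\bibitem{BS} F.~E.~Burstall and S.~D.~Santos, \emph{Formal conserved
    quantities for isothermic surfaces}, arXiv:1301.0447.

\bibitem{DR} L.~S.~Da Rios, \emph{Sul moto d'un liquido indefinito con un
    filetto vorticoso di forma qualunque}, Rend.\ Circ.\ Mat.\ Palermo
  \textbf{22} (1906), 117--135.

\bibitem{DS} A.~Davey and K.~Stewartson, \emph{On three--dimensional packets
    of surface waves}, Proc.\ Roy.\ Soc.\ London Ser.~A \textbf{338} (1974),
  101--110.

\bibitem{Ha} H.~Hasimoto, \emph{A soliton on a vortex filament}, J.\ Fluid
  Mech.\ \textbf{51} (1972), 477--485.

\bibitem{HHN} L.~Heller, S.~Heller, and C.~B.~Ndiaye, \emph{Isothermic
    constrained Willmore tori in 3--space}, arXiv:1903.11823.

\bibitem{Ko} B.~G.~Konopelchenko, \emph{Weierstrass representations for
    surfaces in 4D spaces and their integrable deformations via DS hierarchy},
  Ann.\ Global Anal.\ Geom.\ \textbf{18} (2000), 61--74.

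\bibitem{LS} J.~Langer and D.~A.~Singer, \emph{The total squared curvature of
    closed curves}, J.\ Differential Geom.\ \textbf{20} (1984), 1--22.

\bibitem{Le} R.~Levien, \emph{The elastica: a mathematical history}, technical
  report, University of California, Berkeley, 2008.

\bibitem{Ri} J.~Richter, \emph{Conformal maps of a Riemann surface into the
    space of quaternions}, thesis, TU Berlin, 1997.

\bibitem{Ta} I.~A.~Taimanov, \emph{Surfaces in the four--space and the
    Davey--Stewartson equations}, J.\ Geom.\ Phys.\ \textbf{56} (2006),
  1235--1256; arXiv:math/0401412.

\end{thebibliography}

\end{document}
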